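\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On complex moments of the derivative of CUE characteristic polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Simm and Wei which evaluates, as $N\to\infty$, the complex moments of the derivative of the characteristic polynomial of an $N\times N$ Haar unitary matrix inside the unit disc. The proof covers the whole range of exponents and the joint moments at two points. The difficulty in the theorem is to bound negative moments uniformly in $N$. We do this with an elementary inequality for Toeplitz determinants with unimodular symbol, whose right-hand side does not depend on $N$. The only facts about random matrices that we quote are the Heine--Szeg\H{o} identity and the classical strong Szeg\H{o} limit theorem.
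\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $U$ be a matrix from the Circular Unitary Ensemble (CUE), that is, a Haar distributed element of the unitary group $\mathbb{U}(N)$, and let $e^{\ii\theta_1},\ldots,e^{\ii\theta_N}$ be its eigenvalues. This paper concerns the moments
\begin{equation}\label{moments}
\E\left(|\Lambda_N'(z)|^{2s}\right),\qquad\text{where}\quad
\Lambda_N(z)=\det(I-zU^{\dagger})=\prod_{j=1}^N(1-ze^{-\ii\theta_j}).
\end{equation}

For $|z|=1$ these averages model the mean values of the derivative of the Riemann zeta function on the critical line, see e.g.\ \cite{H01,CRS06,AKW22}. Their study for $|z|<1$ and complex $s$ was begun by Simm and Wei \cite{SW}, who used them to recover Mezzadri's density of zeros of $\Lambda_N'$ \cite{M03} and to formulate a conjecture for $\zeta'$ to the right of the critical line. Integer moments of higher derivatives have since been treated in \cite{AAKP26,GMS26}, and complex moments on the number theory side in \cite{NW26}.

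Our purpose is to give a simpler proof of the main theorem of \cite{SW}, which belongs to the \textit{global regime}, where $z$ is fixed in the open disc and $N\to\infty$. The results of that paper on the other regimes and on the zeta function are not considered here.

\subsection{Moments in the global regime}

Write $a^{(k)}=a(a+1)\cdots(a+k-1)$. The confluent hypergeometric function and the Laguerre polynomials are
\[
{}_1F_1(a,b;x)=\sum_{k=0}^\infty\frac{a^{(k)}}{b^{(k)}}\frac{x^k}{k!},
\qquad
L_n(x)={}_1F_1(-n,1;x)=\sum_{k=0}^n\binom{n}{k}\frac{(-x)^k}{k!}.
\]

\begin{theorem}[Simm and Wei {\cite[Theorem 1.1]{SW}}]\label{th:main}
If $|z|<1$ and $s\in\C$ satisfies $\Re(s)>-1$, then
\begin{equation}\label{main}
\lim_{N\to\infty}\E\left(|\Lambda_N'(z)|^{2s}\right)
=\frac{e^{-s^2|z|^2}\,\Gamma(s+1)}{(1-|z|^2)^{s^2+2s}}\,{}_1F_1(s+1,1;s^2|z|^2).
\end{equation}
For a positive integer $s$, this limit equals $s!\,L_s(-s^2|z|^2)\,(1-|z|^2)^{-s^2-2s}$.
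\end{theorem}

As in \cite{SW}, this is the diagonal case of a formula with two points and two exponents.

\begin{theorem}[Simm and Wei {\cite[Theorem 1.2]{SW}}]\label{th:joint}
Suppose that $|z_1|,|z_2|<1$ and that $s,h\in\C$ with $\Re(h)>-1$. Put $\rho=|z_1|^2(1-|z_2|^2)^2/|1-z_1\overline{z_2}|^2$. Then
\begin{equation}\label{joint}
\lim_{N\to\infty}\E\left(\left|\frac{\Lambda_N'(z_2)}{\Lambda_N(z_2)}\right|^{2h}|\Lambda_N(z_1)|^{2s}\right)
=\frac{e^{-s^2\rho}\,\Gamma(h+1)\,{}_1F_1(h+1,1;s^2\rho)}{(1-|z_2|^2)^{2h}(1-|z_1|^2)^{s^2}}.
\end{equation}
\end{theorem}

\begin{proof}
Both theorems are proved in Section \ref{se:proofs}, using the results of Section \ref{se:global}.
\end{proof}

\subsection{The method and its relation to earlier work}

We keep the outline of \cite{SW}: pass to a Gaussian limit, compute the moments of the limit, and check uniform integrability. Most of the work is in the last step. When $\Re(h)<0$, one must show that $\Lambda_N'/\Lambda_N$ is rarely close to zero, and for this it is enough to bound the $L^1$ norm of its characteristic function $\psi_N(\xi)$ uniformly in $N$.

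In \cite[Section 2.2]{SW}, following Johansson \cite{J97}, the frequencies $\xi$ are divided into three ranges, separated at $N$ and $N^8$. The highest range is handled by Hadamard's inequality and stationary phase. The other two rest on an estimate quoted from the proof of \cite[Proposition 2.8]{J97}, which comes from a change of variables in the $N$-fold eigenvalue integral. Three ranges also appear in \cite{CJL22}, where far more precise results are obtained for $\operatorname{Tr}U$, corresponding to $z=0$. For positive moments, \cite{SW} appeals to an exact finite $N$ formula in terms of Young tableaux.

We replace the division into ranges by one inequality. For any function $u$ of modulus one on the circle, with Fourier coefficients $\hat u_k$,
\begin{equation}\label{key-intro}
\bigg|\E\prod_{j=1}^N u(\theta_j)\bigg|^2\leq\bigg(\sum_{k\in\Z}|\hat u_k|^2e^{-|k|/5}\bigg)^5
\qquad\text{for all }N\geq5.
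\end{equation}
Its proof, in Lemma \ref{le:toeplitz}, takes one line of calculation. Since $N$ is absent from the right-hand side, a bound on a one-dimensional integral gives $|\psi_N(\xi)|\leq C|\xi|^{-5/2}$ for all $N\geq 5$ at once. Johansson's estimate is not needed, nor is the small ball inequality used in \cite{SW}. The finite $N$ formula is not needed either, because the application of Szeg\H{o}'s theorem that identifies the Gaussian limit also bounds all positive moments.

Bounding such a determinant through the squares of its entries is an old idea. Besides \cite{J97}, it underlies Anderson's orthogonality catastrophe \cite{A67,GKM14}. In our notation, Anderson's bound for the left-hand side of \eqref{key-intro} is $\exp(-\sum_k\min(|k|,N)|\hat u_k|^2)$. This never falls below $e^{-N}$, so it cannot show that $\psi_N$ is integrable. What we add is the use of Jensen's inequality to remove $N$ while keeping the decay, a step which we have not seen elsewhere. The other three lemmas below are known, and we include short proofs. Lemma \ref{le:limit} is standard, see e.g.\ \cite{HKO01}. Lemma \ref{le:gauss} is \cite[Lemma 2.2]{SW} and ends with the same series expansion. The estimate in Lemma \ref{le:osc} occurs in the proof of \cite[Lemma 2.5]{SW}; here a M\"obius substitution replaces the analysis of stationary points.

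\section{Gaussian limit and negative moments}\label{se:global}

For a $2\pi$-periodic function $u$, let $\hat u_k=\frac1{2\pi}\int_{-\pi}^{\pi}u(\theta)e^{-\ii k\theta}d\theta$. We quote two classical results. The first is the Heine--Szeg\H{o} identity (see e.g.\ \cite{J97}): for integrable $u$,
\begin{equation}\label{heine}
\E\prod_{j=1}^N u(\theta_j)=\det\big\{\hat u_{j-k}\big\}_{j,k=1}^N.
\end{equation}
The second is the strong Szeg\H{o} limit theorem \cite{Sz52}: if $V$ is real, smooth and $2\pi$-periodic with $\hat V_0=0$, then
\begin{equation}\label{szego}
\lim_{N\to\infty}\E\prod_{j=1}^N e^{V(\theta_j)}=\exp\bigg(\sum_{k=1}^\infty k|\hat V_k|^2\bigg).
\end{equation}
From now on $z_1,z_2$ are fixed in the open unit disc. With the principal branch of the logarithm, set
\begin{equation}\label{YZ}
Y_N=\sum_{j=1}^N\log(1-z_1e^{-\ii\theta_j}),\qquad
Z_N=(1-|z_2|^2)\frac{\Lambda_N'(z_2)}{\Lambda_N(z_2)}=\sum_{j=1}^N\frac{1-|z_2|^2}{z_2-e^{\ii\theta_j}}.
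\end{equation}

\subsection{The limiting Gaussian vector}

Let $Z$ and $W$ be independent, each with density $\pi^{-1}e^{-|w|^2}$ on $\C$, and put
\[
\kappa=\frac{z_1(1-|z_2|^2)}{1-z_1\overline{z_2}},\qquad \tau=-\log(1-|z_1|^2)-|\kappa|^2.
\]
Note that $|\kappa|^2=\rho$.

\begin{lemma}\label{le:limit}
We have $\tau\geq0$, and $(Y_N,Z_N)$ converges in distribution to $(Y,Z)$, where $Y=\kappa Z+\sqrt{\tau}\,W$. Moreover, for every $t>0$, both $\E(e^{t|Y_N|})$ and $\E(e^{t|Z_N|})$ are bounded in $N$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\C$. Expanding the summands in \eqref{YZ} in powers of $e^{-\ii\theta_j}$ gives $2\Re(\alpha Y_N+\beta Z_N)=\sum_jV(\theta_j)$, where
\[
V(\theta)=-2\Re\sum_{k=1}^\infty\Big(\frac{\alpha z_1^k}{k}+\beta(1-|z_2|^2)z_2^{k-1}\Big)e^{-\ii k\theta}.
\]
This function is real and smooth, has mean zero, and satisfies
\[
\sum_{k=1}^\infty k|\hat V_k|^2=-|\alpha|^2\log(1-|z_1|^2)+2\Re(\alpha\overline{\beta}\kappa)+|\beta|^2=|\alpha\kappa+\beta|^2+\tau|\alpha|^2.
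\]
The choice $\alpha=1$, $\beta=-\kappa$ shows that $\tau\geq0$. By \eqref{szego},
\begin{equation}\label{mgf}
\lim_{N\to\infty}\E\big(e^{2\Re(\alpha Y_N+\beta Z_N)}\big)=e^{|\alpha\kappa+\beta|^2+\tau|\alpha|^2}=\E\big(e^{2\Re(\alpha Y+\beta Z)}\big).
\end{equation}
So the moment generating functions converge on all of $\C^2=\mathbb{R}^4$, which implies convergence in distribution. The last claim follows from \eqref{mgf} and the inequality $e^{t|w|}\leq\sum_{l=0}^3e^{2t\Re(\ii^lw)}$ for $w\in\C$.
\end{proof}

\begin{lemma}\label{le:gauss}
For $s,h\in\C$ with $\Re(h)>-1$,
\[
\E\big(|Z|^{2h}e^{2s\Re Y}\big)=\frac{e^{-s^2\rho}\,\Gamma(h+1)\,{}_1F_1(h+1,1;s^2\rho)}{(1-|z_1|^2)^{s^2}}.
\]
\end{lemma}

\begin{proof}
By independence, the expectation is the product of $\E(e^{2s\sqrt\tau\Re W})=e^{s^2\tau}=e^{-s^2\rho}(1-|z_1|^2)^{-s^2}$ and
\[
\E\big(|Z|^{2h}e^{s\kappa Z}e^{s\overline{\kappa Z}}\big)=\sum_{k=0}^\infty\frac{(s^2\rho)^k}{(k!)^2}\,\E\big(|Z|^{2h+2k}\big).
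\]
Here we expanded both exponentials, which is allowed since $\E(|Z|^{2\Re(h)}e^{2|s\kappa Z|})<\infty$, and the off-diagonal terms vanish by rotation invariance of $Z$. As $|Z|^2$ is exponential with mean one, $\E(|Z|^{2h+2k})=\Gamma(h+k+1)$, and the series equals $\Gamma(h+1)\,{}_1F_1(h+1,1;s^2\rho)$.
\end{proof}

\subsection{A uniform bound on the density}

Small values of the logarithmic derivative are controlled by the next result.

\begin{theorem}\label{th:density}
There is a constant $D$, depending only on $z_2$, such that for every $N\geq5$ the variable $Z_N$ has a density on $\C$ bounded by $D$. Consequently,
\begin{equation}\label{negative}
\E\big(|Z_N|^{-a}\big)\leq1+\frac{2\pi D}{2-a},\qquad 0\leq a<2,\quad N\geq 5.
\end{equation}
\end{theorem}

We deduce it from two lemmas. The first removes the dependence on $N$.

\begin{lemma}\label{le:toeplitz}
Let $u$ be measurable and $2\pi$-periodic with $|u|=1$. Then for all integers $N\geq n\geq1$,
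\[
\bigg|\E\prod_{j=1}^N u(\theta_j)\bigg|^2\leq\bigg(\sum_{k\in\Z}|\hat u_k|^2e^{-|k|/n}\bigg)^n.
\]
\end{lemma}

\begin{proof}
Let $T$ be the matrix in \eqref{heine}. Then
\[
|\det T|^{2/N}\leq\frac{\operatorname{Tr}(T^\dagger T)}{N}
=\sum_{|k|<N}|\hat u_k|^2\Big(1-\frac{|k|}{N}\Big)
\leq\sum_{k\in\Z}|\hat u_k|^2e^{-|k|/N}
\leq\bigg(\sum_{k\in\Z}|\hat u_k|^2e^{-|k|/n}\bigg)^{n/N}.
\]
The first step is the arithmetic-geometric mean inequality for the eigenvalues of $T^\dagger T$. The second counts the entries on each diagonal of $T$, and the third is $1-x\leq e^{-x}$. The last is Jensen's inequality for the concave function $x\mapsto x^{n/N}$, which applies because $\sum_k|\hat u_k|^2=1$ by Parseval's identity. Now take $N$-th powers.
\end{proof}

The second lemma concerns a single integral over the circle.

\begin{lemma}\label{le:osc}
For $|z|<1$ and $\xi\in\C$ with $|\xi|\geq1$, let
\begin{equation}\label{symbol}
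u(\theta)=\exp\bigg(\ii\Re\Big(\xi\,\frac{1-|z|^2}{z-e^{\ii\theta}}\Big)\bigg).
\end{equation}
Then $|\hat u_k|\leq C(1+|k|)\,|\xi|^{-1/2}$ for all $k\in\Z$, where $C$ depends only on $z$.
\end{lemma}

\begin{proof}
The disc automorphism $m(w)=(z-w)/(1-\overline zw)$ is its own inverse, and
\[
\frac{1-|z|^2}{z-w}=\frac1{m(w)}-\overline z.
\]
Write $\xi=\lambda e^{\ii\gamma}$ with $\lambda=|\xi|$, and parametrize the circle by $e^{\ii\theta(t)}=m(e^{\ii(t+\gamma)})$. Then $u(\theta(t))=e^{-\ii\Re(\xi\overline z)}e^{\ii\lambda\cos t}$, so that
\[
2\pi|\hat u_k|=\bigg|\int_{-\pi}^{\pi}A(t)e^{\ii\lambda\cos t}dt\bigg|,\qquad A(t)=e^{-\ii k\theta(t)}\theta'(t).
\]
The function $\theta'(t)=(1-|z|^2)/|1-\overline ze^{\ii(t+\gamma)}|^2$ and its derivative are bounded in terms of $z$ alone. Hence $|A|$ and $|A'|$ are at most $M=C_0(1+|k|)$, with $C_0$ depending only on $z$.

Put $\delta=\lambda^{-1/2}\leq1$. The points within $\delta$ of $\{0,\pm\pi\}$ contribute at most $4M\delta$ to the integral. On $[\delta,\pi-\delta]$ we write $e^{\ii\lambda\cos t}=\frac{\ii}{\lambda\sin t}\frac{d}{dt}e^{\ii\lambda\cos t}$ and integrate by parts. Since $\sin\delta\geq\delta/2$, the contribution is at most
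\[
\frac M\lambda\bigg(\frac2{\sin\delta}+\int_\delta^{\pi-\delta}\Big(\frac1{\sin t}+\frac{|\cos t|}{\sin^2t}\Big)dt\bigg)\leq\frac{(4+\pi)M}{\lambda\sin\delta}\leq16M\delta.
\]
The same bound holds on $[-\pi+\delta,-\delta]$. Thus $2\pi|\hat u_k|\leq36M\lambda^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
By \eqref{YZ}, the characteristic function $\psi_N(\xi)=\E(e^{\ii\Re(\xi Z_N)})$ equals $\E\prod_ju(\theta_j)$, where $u$ is given by \eqref{symbol} with $z=z_2$. For $N\geq5$ and $|\xi|\geq1$, Lemma \ref{le:toeplitz} with $n=5$ and Lemma \ref{le:osc} yield
\[
|\psi_N(\xi)|\leq\bigg(\frac{C^2}{|\xi|}\sum_{k\in\Z}(1+|k|)^2e^{-|k|/5}\bigg)^{5/2}=C_1|\xi|^{-5/2},
\]
with $C_1$ depending only on $z_2$. Also $|\psi_N|\leq1$ everywhere. Since $5/2>2$, the integrals $\int_\C|\psi_N(\xi)|\,d^2\xi$ are bounded uniformly in $N\geq5$. By Fourier inversion, $Z_N$ has a density bounded by a constant $D$ independent of $N$. Finally, $\E(|Z_N|^{-a})\leq1+D\int_{|w|<1}|w|^{-a}d^2w$, which is \eqref{negative}.
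\end{proof}

\section{Proof of the main results}\label{se:proofs}

\begin{proof}[Proof of Theorem \ref{th:joint}]
Let $N\geq5$, so that $Z_N\neq0$ almost surely. By \eqref{YZ}, the expectation in \eqref{joint} is $(1-|z_2|^2)^{-2h}\,\E(X_N)$, where
\[
X_N=|Z_N|^{2h}e^{2s\Re Y_N}.
\]
The map $(y,w)\mapsto|w|^{2h}e^{2s\Re y}$ is continuous where $w\neq0$, and $\mathbb{P}(Z=0)=0$. By Lemma \ref{le:limit}, $X_N$ therefore converges in distribution to $X=|Z|^{2h}e^{2s\Re Y}$.

Choose $p>1$ with $p^2\Re(h)>-1$, and let $q=p/(p-1)$. By H\"older's inequality,
\[
\E(|X_N|^p)\leq\E\big(|Z_N|^{2p^2\Re(h)}\big)^{1/p}\;\E\big(e^{2pq|s||Y_N|}\big)^{1/q}.
\]
The second factor is bounded in $N$ by Lemma \ref{le:limit}. The first is bounded by the same lemma if $\Re(h)\geq0$, and by \eqref{negative} if $\Re(h)<0$. So $(X_N)_{N\geq5}$ is uniformly integrable and $\E(X_N)\to\E(X)$. Lemma \ref{le:gauss} now gives \eqref{joint}.
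\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $z_1=z_2=z$ and $h=s$ in \eqref{joint}. Then $\rho=|z|^2$ and we obtain \eqref{main}. For a positive integer $s$, Kummer's transformation gives ${}_1F_1(s+1,1;x)=e^x\,{}_1F_1(-s,1;-x)=e^xL_s(-x)$, and the last assertion follows on setting $x=s^2|z|^2$.
\end{proof}

\end{document}
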